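\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Cyc}{\mathfrak{C}}
\newcommand{\Dih}{\mathfrak{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
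\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Stable birational rigidity]{Stable birational rigidity of large finite subgroups of Cremona groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for all but finitely many perfect groups $G$ in each dimension, $G$-birational rigidity survives the addition of new variables, as long as their number is less than the dimension of every rationally connected variety with a nontrivial $G$-action. Every rationally connected $G$-variety in this range of dimensions has a canonical projection to a torus. We deduce an equivariant cancellation theorem, a linearization criterion, and a description of the centralizers of large monomial groups in Cremona groups.
\end{abstract}

\maketitle

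\section{Introduction}

The ground field is $\CC$, and $G$ denotes a finite group. A \emph{$G$-variety} is an irreducible variety with an action of $G$; we say explicitly when the action is faithful. A \emph{fibration} is a dominant rational map whose general fiber is irreducible and birational to a rationally connected variety. Birational maps and maps to a point are allowed. A \emph{$G$-fibration} is a $G$-equivariant fibration.

Conjugacy classes of embeddings of $G$ into the Cremona group $\Cr_n(\CC)$ correspond to equivariant birational classes of faithful rational $G$-varieties of dimension $n$. For $n=2$ they were studied by I.~Dolgachev and V.~Iskovskikh~\cite{DI}, see also~\cite{CTZ}. In higher dimensions the most complete information comes from birational rigidity. For instance, A.~Avilov~\cite{Avi} listed the nodal rational non-$\QQ$-factorial quartic double solids which can be $G$-birationally rigid; for toric varieties and projective spaces see~\cite{CDK} and~\cite{CMS}. We need the following weak form of rigidity.

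\begin{definition}
A faithful rationally connected $G$-variety $Y$ is \emph{$G$-solid} if there is no $G$-fibration $Y\dasharrow B$ with $0<\dim B<\dim Y$.
\end{definition}

By the equivariant minimal model program every $G$-birationally rigid Fano variety is $G$-solid. Rigidity arguments normally break down as soon as one adds a variable, because $Y\times\PP^1$ has a huge number of birational models. The conclusions may break down too. The quintic del Pezzo surface is $\Sym_5$-birationally rigid, while its product with $\PP^1$ is linearizable~\cite[Proposition 4.7]{Pro}. Here a $G$-variety is called \emph{linearizable} if it is $G$-birational to $\PP(V)$ for a representation $V$ of $G$. Similarly, the two non-conjugate subgroups $\Sym_3\times\Cyc_2\subset\Cr_2(\CC)$ of~\cite{Isk} become conjugate in $\Cr_4(\CC)$, see~\cite{LPR}.

We show that large groups behave differently. For a nontrivial group $G$ let $\delta(G)$ be the least dimension of a rationally connected variety with a nontrivial action of $G$. One has $\delta(G)=1$ unless $G$ is perfect, while for example $\delta(\Alt_N)\geq\lfloor N/4\rfloor$ for $N\geq 5$ by~\cite{KZ}. Our main result is the following.

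\begin{theorem}\label{th1}
For every $n$ there is a constant $C(n)$ with the following property. Let $G$ be a perfect group of order greater than $C(n)$ for which there exists a $G$-solid variety of dimension $r\leq n$. Let $X$ be any faithful rationally connected $G$-variety such that
$$\dim X\leq n\quad\text{and}\quad \dim X<r+\delta(G).$$
Then there is a canonical dominant $G$-equivariant map $\pi_X\colon X\dasharrow T_X$ with irreducible general fiber, where $T_X$ is a $G$-variety isomorphic to $(\CC^*)^r$. It has the following properties:
\begin{enumerate}
\item every $G$-equivariant birational map $X\dasharrow X'$ descends to an isomorphism $T_X\to T_{X'}$;
\item for every $G$-fibration $X\dasharrow B$ either $G$ acts trivially on $B$, or $\pi_X$ factors through $B$.
\end{enumerate}
\end{theorem}

Thus the conjugacy problem for all embeddings of $G$ into Cremona groups in this range reduces to birational geometry of the generic fiber of $\pi_X$, which has dimension $\dim X-r$. For products we get the following.

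\begin{corollary}\label{cor1}
Let $G$, $r$, $n$ be as in Theorem~\ref{th1}. Let $Y$, $Y'$ be faithful rationally connected $G$-varieties of dimension $r$. Let $Z$, $Z'$ be rationally connected varieties of dimension $j$ with the trivial action, where $j<\delta(G)$ and $r+j\leq n$. Then:
\begin{enumerate}
\item $Y\times Z$ is $G$-birational to $Y'\times Z'$ if and only if $Y$ is $G$-birational to $Y'$ and $Z$ is birational to $Z'$;
\item $Y\times Z$ is linearizable if and only if $Y$ is linearizable and $Z$ is rational.
\end{enumerate}
\end{corollary}

Here is an explicit case. Let $G_m\subset\PGL_N(\CC)$ be generated by the permutation matrices and the diagonal matrices whose entries are $m$-th roots of unity. The field $\KK=\CC(\PP^{N-1})^{G_m}$ is purely transcendental of degree $N-1$ over $\CC$. A geometrically rationally connected variety $F$ over $\KK$ defines a $G_m$-variety $X_F$ with function field $\KK(F)\otimes_{\KK}\CC(\PP^{N-1})$.

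\begin{theorem}\label{th2}
Let $j\geq 1$ and $N\geq 4j+4$, and let $m$ be sufficiently large with respect to $N$. If $\dim F=\dim F'=j$, then the $G_m$-equivariant birational maps $X_F\dasharrow X_{F'}$ are exactly those induced by birational maps $F\dasharrow F'$ over $\KK$. In particular, the centralizer of $G_m$ in $\Bir(\PP^{N-1}\times\PP^j)\simeq\Cr_{N-1+j}(\CC)$ is $\Cr_j(\KK)$.
\end{theorem}

\begin{remark}
The bound $\dim X<r+\delta(G)$ cannot be improved in general, see Remark~\ref{sharp}. We do not compute the constant $C(n)$. The groups in question exist only for $r\geq 4$, so our results say nothing about $\Cr_3(\CC)$.
\end{remark}

The closest earlier work is that of I.~Cheltsov, A.~Dubouloz and T.~Kishimoto~\cite{CDK}, which concerns the case $\dim X=r$. They related $G$-solidity of a toric variety, for large $G$, to irreducibility of the character lattice. The use of boundedness of Fano varieties~\cite{Bir} in the study of finite subgroups of Cremona groups is due to Yu.~Prokhorov and C.~Shramov~\cite{PS}. The principle that large finite groups come from torus actions on bases of fibrations was developed by J.~Moraga, see~\cite[\S 8]{Mor}. For non-solid actions the usual tools are invariants of fixed loci~\cite{RY}, \cite{KT}. They can distinguish actions, but do not describe the maps between them.

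The proof goes as follows. Every invariant ample class $H$ such that $K_X+H$ lies on the boundary of the pseudoeffective cone gives a fibration with bounded fibers. Either the base is large and we use induction, or $G$ forces a torus to act on the fibers. This torus depends on $H$, but it determines a ring of Laurent polynomials in $\CC(X)$, and we show that the ring does not change when $H$ moves. The idea of moving along this boundary is taken from the proof of the Sarkisov program by C.~Hacon and J.~McKernan~\cite{HM}.

\section{Fibrations associated with ample classes}

If $X\dasharrow B$ is a fibration, then $\CC(B)$ is algebraically closed in $\CC(X)$. A composition of fibrations is a fibration by~\cite{GHS}. If a fibration $X\dasharrow B$ factors through a dominant map $X\dasharrow B'$, then $B'\dasharrow B$ is a fibration. We freely pass to smooth projective equivariant models.

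In this section $X$ is a smooth projective rationally connected $G$-variety with $0<\dim X\leq n$. Let $\cP(X)$ be the set of $G$-invariant ample classes $H\in\Pic(X)\otimes\RR$ such that $K_X+H$ is pseudoeffective but not big. Since $K_X$ is not pseudoeffective, every invariant ample class has a unique multiple in $\cP(X)$, and this multiple depends continuously on the class. So $\cP(X)$ is nonempty and connected.

Let $H\in\cP(X)$. Write $H\sim_{\RR}\Delta=\sum a_iD_i$, where $0<a_i<\frac12$ and the $D_i$ are general very ample divisors which span $\Pic(X)\otimes\RR$. The pair $(X,\Delta)$ is canonical and $\Delta$ is big. By~\cite[Corollary 1.4.2 and Theorem 3.9.1]{BCHM} there is a $(K_X+\Delta)$-minimal model program $X\dasharrow Y$ and a contraction $g\colon Y\to B_H$ such that
$$K_Y+\Delta_Y\sim_{\RR}g^*L$$
for an ample $\RR$-divisor $L$. We have $\dim B_H<\dim X$. The divisors $D_i$ are big, so they are not contracted and $(Y,\Delta_Y)$ is canonical. We use the following notation:
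\begin{itemize}
\item $\LL_H=\CC(B_H)$, a subfield of $\CC(X)$;
\item $Y_\eta$ is the generic fiber of $g$;
\item $\cD_H$ is the set of prime divisors on $Y_\eta$, viewed as valuations of $\CC(X)$.
\end{itemize}

These objects can be described without any choices. Let $V$ be a normal projective variety over a field, and let $D\in\Cl(V)\otimes\RR$ be an effective class. Let $\LL(V,D)$ be the field of functions whose divisor of poles is bounded by some effective $\RR$-divisor of class $cD$ with $c>0$. Let $\cD(V,D)$ be the set of prime divisors on $V$ whose valuation is trivial on $\LL(V,D)$ and which do not appear in at least one effective $\RR$-divisor of class $D$.

Push-forward identifies effective $\RR$-divisors of class $c(K_X+H)$ with those of class $cg^*L$. The former contain all divisors contracted by $X\dasharrow Y$. The latter are vertical over $B_H$ and have no common component. Since $L$ is ample, it follows that
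\begin{equation}\label{eq1}
\LL_H=\LL(X,K_X+H),\qquad \cD_H=\cD(X,K_X+H).
\end{equation}
In particular, every automorphism of $X$ which preserves $H$ preserves $\LL_H$ and $\cD_H$. This applies to $G$.

\begin{lemma}\label{fano}
The anticanonical model $F$ of $Y_\eta$ is a Fano variety over $\LL_H$ with canonical singularities, birational to $Y_\eta$. The set $\cD_H$ consists of all prime divisors on $F$ and some of the finitely many crepant exceptional divisors over $F$. The map $X\dasharrow B_H$ is a $G$-fibration.
\end{lemma}
\begin{proof}
On $Y_\eta$ we have $-K\sim_{\RR}\Delta$. So $F$ is the log canonical model of the klt pair $(Y_\eta,(1+\epsilon)\Delta)$ for small $\epsilon>0$, which exists by~\cite[Theorem 1.2]{BCHM}. The birational contraction $Y_\eta\dasharrow F$ is crepant for $K+\Delta$ and contracts no component of $\Delta$. Hence $(F,\Delta_F)$ is canonical, and so is $F$. This contraction is $(-K)$-nonpositive, so the contracted divisors have nonpositive discrepancy over $F$. Thus they are crepant. Finally, $F$ is geometrically rationally connected by~\cite{Zha}.
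\end{proof}

\begin{lemma}\label{choice}
\begin{enumerate}
\item Let $\sigma\colon X'\to X$ be an equivariant birational morphism of smooth projective varieties. For every $H\in\cP(X)$ there is $H'\in\cP(X')$ with $\LL_{H'}=\LL_H$ and $\cD_{H'}=\cD_H$.
\item Let $f\colon X\to B$ be a $G$-fibration which is a morphism to a normal projective variety, with $\dim B<\dim X$. Then there is $H\in\cP(X)$ with $\CC(B)\subset\LL_H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E$ be an invariant effective exceptional divisor such that $-E$ is $\sigma$-ample. Put $H'=\sigma^*H-\epsilon E$ for small $\epsilon>0$. Then $K_{X'}+H'-\sigma^*(K_X+H)$ is effective, and its support is the whole exceptional divisor. So the first statement follows from~\eqref{eq1}.

For the second statement scale an invariant ample class $H_0$ so that $K_X+H_0$ is pseudoeffective but not big on the generic fiber of $f$. By the nonvanishing theorem~\cite[Theorem D]{BCHM}, the class $K_X+H_0+f^*M$ is effective for a sufficiently ample invariant class $M$ on $B$. Then $H=H_0+2f^*M$ belongs to $\cP(X)$, and $\CC(B)\subset\LL_H$ by~\eqref{eq1}.
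\end{proof}

\begin{lemma}\label{local}
For every $H'\in\cP(X)$ sufficiently close to $H$ there is a class $D\in\Cl(Y_\eta)\otimes\RR$ such that $\LL_{H'}=\LL(Y_\eta,D)$ and $\cD_{H'}=\cD(Y_\eta,D)$. In particular, $\LL_H\subset\LL_{H'}$.
\end{lemma}
\begin{proof}
Consider the divisors $\Delta''=\sum a_i''D_i$ with $0<a_i''<\frac12$ such that every step of $X\dasharrow Y$ is $(K_X+\Delta'')$-negative. They form a neighborhood of $\Delta$, and the pairs $(Y,\Delta_Y'')$ are klt. Fix $t>0$ such that $tL\cdot C>4n$ for every curve $C\subset B_H$. The classes of the divisors
$$\Delta'=\frac{t\Delta+\Delta''}{t+1}$$
fill a neighborhood of $H$, and $(t+1)(K_Y+\Delta'_Y)\sim_{\RR}K_Y+\Delta_Y''+tg^*L$.

Assume that the class $H'$ of $\Delta'$ lies in $\cP(X)$. Then $K_Y+\Delta_Y''$ is pseudoeffective over $B_H$. Run its minimal model program over $B_H$, and let $g'\colon Y'\to B_H$ be the result. Every $(K_{Y'}+\Delta''_{Y'})$-negative extremal ray is spanned by a curve $C$ with $(K_{Y'}+\Delta''_{Y'})\cdot C\geq-2n$, and $g'$ does not contract this curve. By the cone theorem the divisor $K_{Y'}+\Delta_{Y'}''+\frac t2g'^*L$ is nef.

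Therefore $K_{Y'}+\Delta_{Y'}'$ is nef, and $g'$ contracts every curve on which this divisor is trivial. So $X\dasharrow Y'$ is a $(K_X+\Delta')$-minimal model program, and $g'$ factors through $B_{H'}$. Now restrict $Y\dasharrow Y'\to B_{H'}$ to the generic point of $B_H$. The argument which proved~\eqref{eq1} gives the statement for $D=(K_Y+\Delta'_Y)|_{Y_\eta}$.
\end{proof}

\section{Large groups and tori}

By a \emph{torus in $\Bir(X)$} we mean a complex algebraic torus $S$ with a faithful rational action on $X$. We use the following standard facts.
\begin{itemize}
\item Every character of $S$ is the weight of an eigenfunction in $\CC(X)$, and $\CC(X)$ is purely transcendental of degree $\dim S$ over $\CC(X)^S$. In particular, the rational quotient by $S$ is a fibration.
\item The torus $S$ acts rationally on every $S$-invariant subfield containing $\CC$.
\item If $G$ normalizes $S$, then both groups act regularly on some smooth projective model of $X$ (Weil's regularization theorem, \cite{Sum}, and equivariant resolution).
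\end{itemize}
We denote the character lattice of $S$ by $M(S)$.

\begin{lemma}\label{torus}
There is a constant $c_0=c_0(n)$ with the following property. Let $X$ and $H$ be as in Section~2, and let $A\subset G$ be a normal abelian subgroup which acts trivially on $\LL_H$. Then there is a torus $\Gamma\subset\Bir(X)$ such that:
\begin{enumerate}
\item $\Gamma$ acts trivially on $\LL_H$, preserves $\cD_H$, and is normalized by $G$;
\item $\Gamma$ commutes with every birational map which commutes with $A$ and preserves $\LL_H$ and $\cD_H$;
\item $\Gamma$ contains a subgroup of index at most $c_0$ in the image of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ be as in Lemma~\ref{fano}. Fano varieties of dimension at most $n$ with canonical singularities form a bounded family~\cite[Theorem 1.1]{Bir}. So there are numbers $l$, $h$, $d$ depending only on $n$ such that $-lK_F$ is very ample, the $\LL_H$-vector space
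$$R=H^0(F,-lK_F)=H^0(Y_\eta,-lK_{Y_\eta})$$
has dimension at most $h$, and $F$ is cut out by the degree $d$ part $J\subset\operatorname{Sym}^dR$ of its ideal. Every birational map which preserves $\LL_H$ and $\cD_H$ acts on $R$ semilinearly over $\LL_H$ and linearly over $\CC$.

Decompose $R$ into eigenspaces of $A$. Let $\Theta$ be the complex torus which multiplies each eigenspace by its own scalar. It contains the image of $A$, is normalized by $G$, and commutes with the maps mentioned in (2).

Let $\Theta_J\subset\Theta$ be the stabilizer of $J$. It is the subgroup on which all weights that occur in the Pl\"ucker vector of $J$ take the same value. These weights are integer vectors with at most $h$ coordinates, bounded in terms of $h$ and $d$. So there are finitely many possibilities for $\Theta_J$, and its number of components is at most some $c_0(n)$.

Let $\Gamma$ be the image of the identity component of $\Theta_J$ in $\Aut(F)\subset\Bir(X)$. This group is divisible, so it fixes each of the finitely many crepant divisors over $F$. Hence it preserves $\cD_H$. The other properties hold by construction.
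\end{proof}

The next statement is essentially known, cf.~\cite{CDK}.

\begin{propos}\label{solid}
There is a constant $b=b(n)$ with the following property. Assume that $G$ is perfect, $|G|>b$, and there is a $G$-solid variety of dimension $r\leq n$. Then $G$ has a normal abelian subgroup $A$ of index at most $b$ which embeds equivariantly into an $r$-dimensional torus $S_0$ with an action of $G/A$, such that the representation $M(S_0)\otimes\QQ$ is irreducible and nontrivial.
\end{propos}
\begin{proof}
Let $X$ be a smooth projective $G$-solid variety of dimension $r$, and let $H\in\cP(X)$. Then $\LL_H=\CC$, so $G$ embeds into $\GL(R)$ with $\dim R\leq h$. By Jordan's theorem it has a normal abelian subgroup $A_0$ of bounded index. Let $S_0$ be the torus given by Lemma~\ref{torus} for $A_0$, and put $A=A_0\cap S_0$. The index of $A$ in $G$ is at most some $b(n)$. So $S_0$ is nontrivial if $|G|>b$.

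The quotient of $X$ by a nontrivial $G$-invariant subtorus of $S_0$ is a $G$-fibration, so every such subtorus has dimension $r$. Thus $M(S_0)\otimes\QQ$ is irreducible of dimension $r$. If it were trivial, then $G$ would commute with a torus that has an open orbit. Then $G$ would be contained in this torus, which is impossible.
\end{proof}

From now on we work under the following assumption.

\begin{assumption}\label{setup}
The group $G$ is perfect, $A\subset G$ is a normal abelian subgroup, and $W=G/A$. The group $A$ embeds equivariantly into a torus $S_0$ of dimension $r\leq n$ with an action of $W$. The representation $U=M(S_0)\otimes\QQ$ is irreducible and nontrivial. Finally,
$$|A|>c^{2n+1},\quad\text{where}\quad c=c_0(n)\,|W|^n.$$
\end{assumption}

By Proposition~\ref{solid}, the groups from Theorem~\ref{th1} satisfy it if we put $C(n)=b\,(c_0b^n)^{2n+1}$. We will prove Theorem~\ref{th1} and Corollary~\ref{cor1} for all groups which satisfy Assumption~\ref{setup}. Since $W$ acts nontrivially on $S_0$, we have $\delta(G)\leq r$. So all varieties considered below have dimension less than $2r$.

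\begin{definition}
Let $X$ be a $G$-variety. A torus $S\subset\Bir(X)$ is \emph{admissible} if it is normalized by $G$, commutes with $A$, and $M(S)\otimes\QQ\simeq U$.
\end{definition}

Since $U$ is irreducible, an admissible torus acts on any subfield invariant under $G$ and $S$ either trivially or with finite kernel.

\begin{lemma}\label{SH}
Let $X$ and $H$ be as in Section~2, with $\dim X<2r$. Let $A_H$ be the image in $\Bir(X)$ of the kernel of the action of $A$ on $\LL_H$. If $|A_H|>c$, then there is a unique admissible torus $S_H$ which acts trivially on $\LL_H$ and preserves $\cD_H$. In particular, in this case $\dim X-\dim B_H\geq r$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the torus given by Lemma~\ref{torus} for this kernel. By part (2) of that lemma it commutes with the whole group $A$, so $W$ acts on $\Gamma$. Let $e\in\QQ[W]$ be the central idempotent of $U$; recall that rational representations are self-dual. The element $\varepsilon=|W|e$ lies in $\ZZ[W]$. It acts on $S_0$, and hence on $A$, by raising to the power $|W|$.

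Put $S_H=\varepsilon(\Gamma)$. The group $A_H\cap\Gamma$ is generated by $r$ elements and has order greater than $|W|^r$. So it is not killed by $\varepsilon$, and $S_H$ is nontrivial. The representation $M(S_H)\otimes\QQ$ is a multiple of $U$, and its dimension is at most $\dim X<2r$. Thus $S_H$ is admissible.

Let $S$ be another torus with the required properties. It commutes with $S_H$ by Lemma~\ref{torus}(2). So $S\cdot S_H$ is a torus in $\Bir(X)$ whose rational character space is a multiple of $U$. Its dimension is less than $2r$, hence $S=S_H$.
\end{proof}

For the rest of this section and in the next one, $X$ is a faithful rationally connected $G$-variety with $\dim X\leq n$ and $\dim X<r+\delta(G)$. For a $G$-variety $B$ we denote by $a(B)$ the order of the image of $A$ in $\Bir(B)$.

\begin{lemma}\label{gap}
Let $X\dasharrow B$ be a $G$-fibration.
\begin{enumerate}
\item If $\dim B\geq r$, then $a(B)>c^{n+1}$.
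\item If $\dim B<r$, then $\dim B\leq\dim X-r$ and $G$ acts trivially on $B$.
\end{enumerate}
In particular, $\dim X\geq r$.
\end{lemma}
\begin{proof}
Let $B'\dasharrow B''$ be a $G$-fibration of rationally connected varieties with $\dim B'\leq\dim X$ and with fibers of dimension $k<r$. We claim that $a(B')\leq c^k a(B'')$. This is clear for $k=0$. If $k>0$, then by Lemma~\ref{choice}(2) there is a class $H$ on a model of $B'$ such that $\CC(B'')\subset\LL_H$. Lemma~\ref{SH} gives $a(B')\leq c\,a(B_H)$, and the claim follows by induction applied to $B_H\dasharrow B''$.

If $\dim B\geq r$, then the fibers of $X\dasharrow B$ have dimension less than $r$. So $a(B)\geq|A|/c^n>c^{n+1}$.

If $\dim B<r$, then the claim for the map from $B$ to a point gives $a(B)\leq c^n$. Since $|A|>c^{2n}$, the fibers of $X\dasharrow B$ have dimension at least $r$. Hence $\dim B\leq\dim X-r<\delta(G)$, and $G$ acts trivially on $B$.
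\end{proof}

\section{The canonical projection}

\begin{lemma}\label{core}
Let $B$ be a rationally connected $G$-variety with $\dim B<r+\delta(G)$, and let $S\subset\Bir(B)$ be an admissible torus. There is a unique subfield $\MM\subset\CC(B)$ of transcendence degree $r$ which is algebraically closed in $\CC(B)$, is invariant under $G$ and $S$, and on which $S$ acts nontrivially.
\end{lemma}
\begin{proof}
The field $\mathbb E=\CC(B)^S$ is the function field of a rationally connected variety of dimension less than $\delta(G)$. So $G$ acts trivially on $\mathbb E$. Let $\Phi$ be the multiplicative group of nonzero eigenfunctions of $S$. We have an exact sequence of $G$-modules
$$1\longrightarrow\mathbb E^*\longrightarrow\Phi\longrightarrow M(S)\longrightarrow 0.$$
Let $I\subset\ZZ[G]$ be the augmentation ideal, and let $\Lambda=I\Phi$ be the group generated by the functions $g(f)/f$ with $g\in G$ and $f\in\Phi$. For each $g$ the homomorphism $f\mapsto g(f)/f$ factors through $M(S)$. Thus $\Lambda$ is finitely generated.

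Since $G$ is perfect, we have $I^2=I$ and hence $I\Lambda=\Lambda$. So $\Lambda\otimes\QQ$ has no nonzero invariants, and $\Lambda\cap\mathbb E^*$ is finite. The image of $\Lambda$ in $M(S)$ is $I\,M(S)$, which has finite index because $U$ is irreducible and nontrivial. Therefore $\Lambda$ has rank $r$. Eigenfunctions with linearly independent weights are algebraically independent, so $\CC(\Lambda)$ has transcendence degree $r$. Its algebraic closure $\MM$ in $\CC(B)$ has the required properties.

Let $\MM'$ be another such field. The weights of $\Phi\cap\MM'$ form a sublattice of finite index in $M(S)$, and the same is true for $I(\Phi\cap\MM')$. The last group lies in $\MM\cap\MM'$ and generates a field of transcendence degree $r$. So $\MM=\MM'$.
\end{proof}

The torus $S$ acts on $\MM$ with finite kernel, so $\MM^S=\CC$. Hence the eigenfunctions contained in $\MM$ span a ring of Laurent polynomials in $r$ variables. It is $G$-invariant, and its field of fractions is $\MM$. We denote this ring by $\cO(S)$. The uniqueness in Lemma~\ref{core} implies the following.

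\begin{corollary}\label{descent}
Let $B\dasharrow B_1$ be a $G$-fibration such that $S$ preserves $\CC(B_1)$ and acts on it nontrivially. Then the image $S_1\subset\Bir(B_1)$ of $S$ is admissible, and $\cO(S_1)=\cO(S)$.
\end{corollary}

The next proposition is the main step of the proof.

\begin{propos}\label{main}
Let $X\dasharrow X_1$ be a $G$-fibration with $\dim X_1\geq r$. Consider the pairs $(B,S)$, where $X_1\dasharrow B$ is a $G$-fibration and $S\subset\Bir(B)$ is an admissible torus. Such pairs exist, and the subring $\cO(S)\subset\CC(X_1)$ is the same for all of them.
\end{propos}
\begin{proof}
We denote this subring by $\cO(X_1)$ and use induction on $\dim X_1$. Let $\widetilde X$ be a smooth projective $G$-model of $X_1$. To each $H\in\cP(\widetilde X)$ we attach a ring $\cO_H$ as follows.
\begin{itemize}
\item If $\dim B_H\geq r$, we put $\cO_H=\cO(B_H)$. This ring is defined by induction.
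\item If $\dim B_H<r$, then $|A_H|=a(X_1)>c$ by Lemma~\ref{gap}. So the torus $S_H$ of Lemma~\ref{SH} exists, and we put $\cO_H=\cO(S_H)$.
\end{itemize}
In both cases $\cO_H$ comes from a pair $(B,S)$, so pairs exist. The ring $\cO_H$ depends only on $\LL_H$ and $\cD_H$.

\emph{Step 1. If an admissible torus $S\subset\Bir(X_1)$ preserves $\LL_H$ and $\cD_H$, then $\cO(S)=\cO_H$.}
Assume that $\dim B_H\geq r$. The field $\CC(X_1)^S$ has transcendence degree less than $r$, so $S$ acts nontrivially on $\LL_H$, and Corollary~\ref{descent} applies. Assume that $\dim B_H<r$. Then $S$ cannot act on $\LL_H$ with finite kernel, so it acts trivially. Hence $S=S_H$ by the uniqueness in Lemma~\ref{SH}.

\emph{Step 2. The ring $\cO_H$ is a locally constant function of $H$.}
Let $H'$ be close to $H$ in the sense of Lemma~\ref{local}. If $\dim B_H\geq r$, then we have a $G$-fibration $B_{H'}\dasharrow B_H$. Every pair for $B_H$ is a pair for $B_{H'}$, so $\cO_{H'}=\cO_H$.

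Assume that $\dim B_H<r$. The torus $S_H$ acts trivially on $\LL_H$ and preserves $\cD_H$. So it acts on the group of Weil divisors of $Y_\eta$, preserving effectivity and linear equivalence. The group $\Cl(Y_\eta)$ is a quotient of $\Pic(\widetilde X)$ and thus is finitely generated. Its automorphism group is residually finite, while $S_H$ is divisible. Hence $S_H$ acts trivially on $\Cl(Y_\eta)$, and it preserves $\LL(Y_\eta,D)$ and $\cD(Y_\eta,D)$ for every $D$. By Lemma~\ref{local} it preserves $\LL_{H'}$ and $\cD_{H'}$. Now Step~1 gives $\cO_{H'}=\cO(S_H)=\cO_H$.

\emph{Step 3.}
The set $\cP(\widetilde X)$ is connected, so $\cO_H$ does not depend on $H$. Any two smooth projective $G$-models are dominated by a third one. So by Lemma~\ref{choice}(1) this ring does not depend on $\widetilde X$ either. It remains to show that for every pair $(B,S)$ there are $\widetilde X$ and $H$ with $\cO(S)=\cO_H$.

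If $\dim B<\dim X_1$, then by Lemma~\ref{choice}(2) we can choose $\widetilde X$ and $H$ so that $\CC(B)\subset\LL_H$. Then $\dim B_H\geq r$ and $(B,S)$ is a pair for $B_H$, so $\cO(S)=\cO_H$. If $\dim B=\dim X_1$, then $X_1\dasharrow B$ is birational. Choose $\widetilde X$ so that $S$ acts on it regularly. Since $S$ is connected, it preserves every class $H$. We conclude by~\eqref{eq1} and Step~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
We fix the data of Assumption~\ref{setup} once for the group $G$. By Lemma~\ref{gap} we may apply Proposition~\ref{main} to $X_1=X$. Put $T_X=\operatorname{Spec}\cO(X)$, and let $\pi_X$ be given by the inclusion $\cO(X)\subset\CC(X)$. The field $\CC(T_X)$ is algebraically closed in $\CC(X)$, so the general fiber of $\pi_X$ is irreducible.

The ring $\cO(X)$ is defined in terms of the field $\CC(X)$ with its $G$-action. This proves (1). Let $X\dasharrow B$ be a $G$-fibration such that $G$ acts nontrivially on $B$. Then $\dim B\geq r$ by Lemma~\ref{gap}. Every pair for $B$ is a pair for $X$, so $\cO(X)=\cO(B)\subset\CC(B)$. This proves (2).
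\end{proof}

\section{Products and linear actions}

We keep Assumption~\ref{setup}. By Theorem~\ref{th1}(2), every $G$-fibration from $X$ to an $r$-dimensional variety with a nontrivial action coincides birationally with $\pi_X$. We first find this fibration for linear actions.

\begin{lemma}\label{linear}
Let $V$ be a representation of $G$ such that $G$ acts faithfully on $\PP(V)$. Assume that $\dim\PP(V)=r+j\leq n$ and $j<\delta(G)$. Then $V=V_1\oplus V_0$ as a representation, where $\dim V_1=r+1$. The space $V_1$ is a direct sum of lines permuted transitively by $G$, and the corresponding diagonal torus of $\PGL(V_1)$ is admissible.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{SH} to $H=-K_{\PP(V)}$. In this case $B_H$ is a point and $F=\PP(V)$, so we get an admissible torus $S\subset\PGL(V)$. Its preimage in $\GL(V)$ is a torus with rational character space $\QQ\oplus U$. All weights of $V$ have the same first component, so we regard them as vectors in $U$.

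Let $\Omega$ be an orbit of nonzero weights. It spans $U$, so the permutation representation $\QQ^\Omega$ has the form $\QQ\oplus U\oplus U'$. We have $\dim U'\leq j<\delta(G)$, hence $U'$ is a trivial representation. By transitivity $U'=0$, that is, $|\Omega|=r+1$. Since $\dim V\leq 2r$, there is exactly one such orbit, and its weights have multiplicity one. Let $V_1$ be the sum of their weight spaces, and let $V_0$ be the weight space of zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
The projection $Y\times Z\to Y$ is the canonical one. So a $G$-birational map $Y\times Z\dasharrow Y'\times Z'$ induces a $G$-birational map $Y\dasharrow Y'$, and it restricts to birational maps $Z\dasharrow Z'$ between general fibers. This proves (1), the converse being trivial.

Assume that $Y\times Z$ is $G$-birational to $\PP(V)$. The linear projection $\PP(V)\dasharrow\PP(V_1)$ from Lemma~\ref{linear} is also the canonical one. Hence $Y$ is $G$-birational to $\PP(V_1)$, and $Z$ is rational.

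For the converse recall the no-name lemma (see e.g.~\cite[\S 3]{KT}): a $G$-vector bundle of rank $j$ over a faithful $G$-variety $Y$ is $G$-birational to $Y\times\PP^j$ with the trivial action on $\PP^j$. If $Y=\PP(V_1)$, then it shows that $Y\times\PP^j$ is $G$-birational to $\PP(V_1\oplus\CC^j)$.
\end{proof}

\section{Monomial groups}

J.~Koll\'ar and Z.~Zhuang~\cite{KZ} proved that if $\Cyc_2^k$ acts faithfully on a rationally connected variety of dimension $d$, then $k\leq 2d$. We combine this with the following observation.

\begin{lemma}\label{delta}
Let $G$ be a nontrivial perfect group with a normal abelian subgroup $A$. Then $\delta(G)=\delta(G/A)$.
\end{lemma}
\begin{proof}
Clearly $\delta(G)\leq\delta(G/A)$. Let $Z$ be a rationally connected $G$-variety with $\dim Z<\delta(G/A)$. Then $G$ acts trivially on $\CC(Z)^A$. So it acts on $\CC(Z)$ through the abelian group $\operatorname{Gal}(\CC(Z)/\CC(Z)^A)$, and hence trivially.
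\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $S_0$ be the diagonal torus of $\PGL_N(\CC)$. Let $A\subset S_0$ be the image of the group of diagonal matrices of determinant $1$ whose entries are $m$-th roots of unity. Put $G=A\rtimes\Alt_N\subset G_m$. The lattice $\{x\in\ZZ^N:\sum x_i=0\}$ has no nonzero coinvariants under $\Alt_N$, so $G$ is perfect. For large $m$ it satisfies Assumption~\ref{setup} with $r=N-1$ and $n=r+j$. The simple group $\Alt_N$ contains $\Cyc_2^{2\lfloor N/4\rfloor}$, so $\delta(G)\geq\lfloor N/4\rfloor>j$.

The torus $S_0$ is admissible on $\PP^{N-1}$. Hence $T_{X_F}$ and $T_{X_{F'}}$ are both its open orbit, which we identify with $S_0$. By Theorem~\ref{th1}, an equivariant birational map $X_F\dasharrow X_{F'}$ descends to an automorphism of the variety $S_0$ that commutes with $G$. This automorphism has the form $t\mapsto s\varphi(t)$, where $s\in S_0$ and $\varphi$ is a group automorphism.

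Since it commutes with $\Alt_N$, the point $s$ is $\Alt_N$-invariant and $\varphi$ is $\Alt_N$-equivariant. So $s=(1:\ldots:1)$, and $\varphi(t)=t^{\pm1}$ by Schur's lemma. Since it commutes with $A$, we get $\varphi(t)=t$. Thus our map is defined over $\CC(\PP^{N-1})$. It commutes with the Galois group $G_m$, so it descends to a birational map $F\dasharrow F'$ over $\KK$. The last statement is the case $F=F'=\PP^j$.
\end{proof}

For example, let $N\geq 16$, and let $m$ be large and prime to $N$, so that $G_m$ lifts to $\GL_N(\CC)$. Let $Z$ be a non-rational threefold such that $Z\times\PP^3$ is rational~\cite{BCSS}. Then $\PP^{N-1}\times Z$ is a rational $G_m$-variety which is not linearizable, but becomes linearizable after multiplication by $\PP^3$. Its equivariant birational class determines the birational class of $Z$. The obstruction can also come from the first factor.

\begin{propos}
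For every $j$ there are a number $r$ and a group $G$ with faithful actions on $\PP^r$ and on $Y=(\PP^1)^r$, the first of them linear, such that $Y\times\PP^r$ is linearizable and $Y\times\PP^j$ is not. In both products $G$ acts trivially on the second factor.
\end{propos}
\begin{proof}
Choose $s\geq 3$ with $\lfloor s^2/4\rfloor>2j$. Let $W$ be the affine group of $\mathbb F_2^s$, and put $r=2^s-1$. The group $W$ is perfect. Each of its nontrivial quotients contains $\GL_s(\mathbb F_2)$, and hence contains $\Cyc_2^{\lfloor s^2/4\rfloor}$. So $\delta(W)>j$.

Let $M_1$ be the lattice of integer valued functions on $\mathbb F_2^s$ with zero sum. The representation $M_1\otimes\QQ$ is irreducible because $W$ is doubly transitive. The $r$ nontrivial characters of $\mathbb F_2^s$ form a basis of a sublattice $M_2\subset M_1$, and $W$ permutes them up to sign. By the orthogonality relations $2^sM_1\subset M_2$. So for a large prime $p$ the tori with character lattices $M_1$ and $M_2$ have the same $p$-torsion subgroup $A$. The group $G=A\rtimes W$ satisfies Assumption~\ref{setup} with $n=r+j$. It acts faithfully on the compactifications $\PP^r$ and $Y=(\PP^1)^r$ of these tori. The first action is linear because $p$ is prime to $r+1$.

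The group $G$ acts on $Y$ through $\Dih_{2p}^r\rtimes\Sym_r$, where $\Dih_{2p}$ is the dihedral group of order $2p$. Since $p$ is odd, this action lifts to $(\CC^2)^r$. The latter space is $G$-birational to a vector bundle of rank $r$ over $Y$. So $Y\times\PP^r$ is linearizable by the no-name lemma.

Assume that $Y\times\PP^j$ is linearizable. By Corollary~\ref{cor1}, so is $Y$. By Lemma~\ref{linear}, the $G$-lattice $M_2=\cO(Y)^*/\CC^*$ is then isomorphic to the kernel of the sum map $\ZZ^\Omega\to\ZZ$ for a transitive $G$-set $\Omega$. The group of coinvariants of this kernel is a quotient of $H_1(G,\ZZ)=0$. But the sum of coordinates modulo $2$ is a nonzero invariant homomorphism $M_2\to\ZZ/2\ZZ$. This is a contradiction.
\end{proof}

\begin{remark}\label{sharp}
The dimension bound in Theorem~\ref{th1} is sharp whenever $G=A\rtimes W$ and $W$ is simple. Let $Z$ be a faithful rationally connected $W$-variety of dimension $\delta(W)=\delta(G)$. Choose a prime divisor on $Z$ with trivial stabilizer, and a function $h$ which vanishes along it and has neither zeros nor poles along its other translates. For a nonzero cocharacter $\lambda$ of $S_0$ the map
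$$f\colon Z\dasharrow S_0,\qquad f(z)=\prod_{w\in W}w\cdot\lambda\big(h(w^{-1}z)\big),$$
is $W$-equivariant and nonconstant. Then $(t,z)\mapsto t$ and $(t,z)\mapsto tf(z)$ are two birationally different $G$-fibrations $S_0\times Z\dasharrow S_0$. So Theorem~\ref{th1}(2) fails in dimension $r+\delta(G)$.
\end{remark}

\end{document}
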